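\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Cocycles and the automorphism groups of $p$-adic Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the absolute Galois group of a finite extension of $\QQ_p$, where $p$ is any prime. We construct automorphisms of $G$ from one-cocycles and deduce that $\Out(G)$ has trivial center; more generally, every non-trivial subgroup of $\Out(G)$ with open normalizer has trivial centralizer. We also prove that $\Out(G)$ is not topologically finitely generated and that every continuous isomorphism between open subgroups of $\Aut(G)$ is a conjugation.
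\end{abstract}

\maketitle

\section{Introduction}

One-cocycles provide an elementary way to deform group homomorphisms. If $f:G\to E$ is a homomorphism, $X$ is an abelian normal subgroup of $E$, and $c:G\to X$ is a cocycle, then $g\mapsto c(g)f(g)$ is again a homomorphism. When $f$ is onto, one may ask whether the new homomorphism is the composition of $f$ with an automorphism of $G$. We consider this question for the absolute Galois group $G=G_K$ of a finite extension $K$ of $\QQ_p$. For a large class of cocycles the answer becomes positive once $c$ is multiplied by a controlled power of $p$. The resulting automorphisms give access to the structure of the profinite groups $\Aut(G)$ and $\Out(G)$.

The interest in these groups comes from anabelian geometry. By the Neukirch--Uchida theorem, all outer automorphisms of the absolute Galois group of a number field are induced by field automorphisms. This fails for $p$-adic fields, see \cite[Chapter VII, \S 5]{NSW}, and $\Out(G)$ plays for $K$ the role that the mapping class group plays for a surface. It has been studied mostly through Dehn-twist-like automorphisms read off from the presentations of $G$ due to U.~Jannsen and K.~Wingberg \cite{JW} and to V.~Diekert \cite{Di}; see \cite{Gr} for the maximal pro-$p$ quotient. In this way, Y.~Hoshi and Y.~Nishio \cite{HN} proved that the finite subgroup $\Aut(K/\QQ_p)$ of $\Out(G)$ has infinitely many conjugates when $p$ is odd and $K/\QQ_p$ is abelian of even degree. K.~Kondo \cite{Ko} extended this to non-trivial Galois extensions for odd $p$, and Nishio \cite{Ni} to abelian extensions of $\QQ_2$ containing $\sqrt{-1}$. Such methods also give partial information on the center of $\Out(G)$. For example, it acts trivially on the additive group of $K=\QQ_2(\sqrt{-1})$, see \cite{Ni}. To our knowledge, the center itself has not been determined for any $K$.

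We show that the center of $\Out(G)$ is trivial for all $p$ and all $K$. In fact, a non-trivial subgroup of $\Out(G)$ with open normalizer always has trivial centralizer (Theorem~\ref{main}). Thus $\Out(G)$ is \emph{strongly internally indecomposable} in the terminology of A.~Minamide and S.~Tsujimura. They established this property for $G$ itself \cite{MT1}, and a weaker one, strong indecomposability, for the outer automorphism groups of finitely generated non-abelian free profinite groups \cite{MT2}. It follows that every non-trivial finite subgroup of $\Out(G)$ has infinitely many conjugates. This removes the hypotheses on $p$ and $K$ from the results quoted above, whenever $\Aut(K/\QQ_p)\neq 1$. We also show that $\Out(G)$ maps onto $\ZZ_p^n$ for every $n$ (Theorem~\ref{abelian}).

The same automorphisms yield a rigidity theorem. Given two local fields $K,K'$ of mixed characteristic, every isomorphism from an open subgroup of $\Aut(G_K)$ to an open subgroup of $\Aut(G_{K'})$ is induced by a unique isomorphism $G_K\to G_{K'}$ (Theorem~\ref{rigid}). So a statement of Neukirch--Uchida type, false for $G_K$, holds for $\Aut(G_K)$. In particular, every automorphism of $\Aut(G_K)$ is inner. The corresponding fact for discrete free groups is due to J.~Dyer and E.~Formanek \cite{DF}.

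Our arguments use local duality and no presentation of $G$. They rest on a lifting lemma, proved by the successive approximation familiar from the theory of Demushkin groups \cite{Lab}; its closest predecessor is a lifting theorem of Wingberg \cite{Wi}. We then let the automorphisms act on the homology of open subgroups, as E.~Looijenga \cite{Lo} did for surfaces and F.~Grunewald and A.~Lubotzky \cite{GL} did for free groups.

Section~\ref{cocycles} constructs the automorphisms, and Section~\ref{homology} studies their action on homology. Sections~\ref{outer} and~\ref{rigidity} are devoted to $\Out(G)$ and $\Aut(G)$, respectively. The classical results on which we rely are stated in the appendix and are referred to as (A1)--(A5).

\section{Cocycles and automorphisms}\label{cocycles}

We fix a prime $p$ and an extension $K/\QQ_p$ of finite degree $d$, and we set $G=G_K$. Throughout the paper, subgroups of profinite groups are closed, generation is topological, and homomorphisms and cocycles are continuous. In this section we associate automorphisms of $G$ with cocycles.

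\subsection{Notation}\label{notation}
Let $P\subset G$ be the wild inertia subgroup. Let $\mu$ be the discrete group of roots of unity of $p$-power order, on which $G$ acts through the cyclotomic character $\chi:G\to\ZZ_p^\times$. For a $G$-module $X$, we denote by $IX$ the closed submodule generated by the elements $gx-x$. For an open normal subgroup $H$ of $G$, set
$$\Aut(G;H)=\{\varphi\in\Aut(G):\varphi(g)g^{-1}\in H\text{ for all }g\in G\}.$$
These subgroups form a basis of open neighborhoods of $1$ in $\Aut(G)$, see (A1).

Given a normal pro-$p$ subgroup $B$ of $G$, let $B^\circ$ be the intersection of the kernels of all $G$-equivariant homomorphisms $B\to\mu$. This is a normal subgroup of $G$. The group $B/B^\circ$ is abelian, and $g\in G$ acts on it as multiplication by $\chi(g)$. In particular, $B^\circ$ contains $[B,\Ker\chi]$.

\subsection{A lifting lemma}
Let $R$ be a normal pro-$p$ subgroup of $G$ contained in $\Ker\chi$, and let $\Phi=R^p[R,R]$ be its Frattini subgroup. For a normal subgroup $B$ of $G$ contained in $\Phi$, we call a homomorphism $f:G\to G/B$ \emph{admissible} if its reduction modulo $\Phi$ is the projection $G\to G/\Phi$. In this case $\chi\circ f=\chi$. Moreover, $f(R)$ is a subgroup of $R/B$ mapping onto the Frattini quotient $R/\Phi$. Hence $f(R)=R/B$, and $f$ is onto.

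\begin{lemma}\label{lift}
If an admissible homomorphism $f:G\to G/B$ lifts to a homomorphism $G\to G/B^\circ$, then $f$ lifts to an automorphism of $G$.
\end{lemma}

\begin{proof}
We first check that $f$ lifts to $G/[B,B]$. Let $G$ act on $B/[B,B]$ and on $B/B^\circ$ through $f$. The obstruction to the desired lift is a class in $H^2(G,B/[B,B])$. By assumption, it is killed by the map
\begin{equation}\label{htwo}
H^2(G,B/[B,B])\longrightarrow H^2(G,B/B^\circ).
\end{equation}
Since $f$ is onto and $\chi\circ f=\chi$, a homomorphism $B/[B,B]\to\mu$ is equivariant for the action through $f$ if and only if it is equivariant for the usual conjugation action. All such homomorphisms factor through $B/B^\circ$. By (A3), the dual of \eqref{htwo} is therefore bijective, and the obstruction vanishes.

Next, set $B_0=B$ and $B_{m+1}=B_m^p[B_m,R]$. These are normal subgroups of $G$, and $\bigcap_m B_m=1$ because $R$ is a pro-$p$ group. We claim that
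\begin{equation}\label{incl}
[B_m,B_m]\subset[B_m,\Phi]\subset[B_{m+1},R]\subset B_{m+1}^\circ .
\end{equation}
Only the middle inclusion needs a proof. Modulo $[B_{m+1},R]$, the subgroup $[B_m,R]$ of $B_{m+1}$ is central in $R$. So the commutator $[b,r]$ becomes multiplicative in both $b\in B_m$ and $r\in R$, with values in an abelian group. It is therefore trivial for $r\in[R,R]$, and $[b,r^p]=[b^p,r]=1$. This proves \eqref{incl}.

Put $f_0=f$, and suppose that we have an admissible $f_m:G\to G/B_m$ which lifts to $G/B_m^\circ$. By the first paragraph, applied to $B_m$, the map $f_m$ has a lift to $G/[B_m,B_m]$. Let $f_{m+1}$ be the reduction of that lift modulo $B_{m+1}$. Then $f_{m+1}$ lifts $f_m$, and \eqref{incl} shows that $f_{m+1}$ lifts to $G/B_{m+1}^\circ$. The limit of the $f_m$ is an admissible homomorphism $G\to G$ lifting $f$. It is onto, and hence bijective by (A1).
\end{proof}

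\subsection{Integration of cocycles}
Consider an open normal subgroup $H$ of $G$ and an epimorphism $q:H\to X$ onto an abelian pro-$p$ group, written additively. We assume that $\Ker q$ is normal in $G$, so that $X$ is a $G/H$-module. The group $X$ may have torsion.

\begin{theor}\label{integrate}
Let $h\in H\cap P$ and $t=1-\chi(h)\in\ZZ_p$. For every cocycle $c:G\to IX$, there is $\varphi\in\Aut(G;H)$ such that
$$q\big(\varphi(g)g^{-1}\big)=p^2t^2\,c(g)\quad\text{for all }g\in G.$$
\end{theor}

\begin{proof}
Set $R=H\cap P\cap\Ker\chi$ and $M=q(R)$. We have $[G,H]\cap P\subset R$. By (A2), the quotient of $[G,H]$ by $[G,H]\cap P$ has order prime to $p$. Thus these two groups have the same image in $X$, and $IX=q([G,H])\subset M$.

Let $\Phi=R^p[R,R]$ and $B=\Phi\cap\Ker q$. The map $q$ identifies $\Phi/B$ with $pM$, and $B$ contains both $[R,R]$ and $[H,\Phi]$. We work in $G/B^\circ$ and denote the images of $B\subset\Phi\subset R$ by $\bar B\subset\bar\Phi\subset\bar R$. The group $\bar B$ is central in $\bar R$, and $\bar R/\bar B$ is abelian. Hence the commutator $\bar R\times\bar R\to\bar B$ is multiplicative in each variable.

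Conjugation by $h$ is trivial on $\bar\Phi/\bar B$ and raises the elements of $\bar B$ to the power $\chi(h)$. So for $a,b\in\bar\Phi$,
$$[a,b]^{\chi(h)}=[hah^{-1},hbh^{-1}]=[a,b],$$
that is, $[a,b]^t=1$. It follows that for $r\in\bar R$ and $a\in\bar\Phi$,
$$[r,a^{pt}]=[r^p,a]^t=1.$$
Let $Z\subset\bar\Phi$ be the preimage of $p^2tM\subset pM$. Each element of $Z$ is the product of some $a^{pt}$ with $a\in\bar\Phi$ and an element of $\bar B$. Therefore $Z$ is central in $\bar R$. We regard it as a $G/R$-module and write it additively.

Since $[G,h]\subset R$, the element $h$ is central in $G/R$. Thus $h-\chi(h)$ is an endomorphism of the $G$-module $Z$. It vanishes on $\bar B$ and induces multiplication by $t$ on $Z/\bar B=p^2tM$. It therefore defines a $G$-homomorphism $s:p^2tM\to Z$ lifting multiplication by $t$. Now $\tilde c=s\circ(p^2tc)$ is a cocycle $G\to Z$ lifting $p^2t^2c$, and $g\mapsto\tilde c(g)g$ is a homomorphism $G\to G/B^\circ$. Its reduction modulo $B$ is admissible and, by Lemma~\ref{lift}, lifts to an automorphism $\varphi$ of $G$. This $\varphi$ has the required properties.
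\end{proof}

\subsection{Remark}
The factor $p^2t^2$ depends only on $h$. It stays the same when $H$ runs through a decreasing family of subgroups containing $h$. This will be essential in Lemma~\ref{moved}.

\section{The homology of open subgroups}\label{homology}

We now linearize the automorphisms of Section~\ref{cocycles}. We also give criteria for an automorphism of $G$ to be inner.

\subsection{The algebra $E_H$}\label{algebra}
For an open subgroup $H$ of $G$, let $X_H$ be the largest torsion-free abelian pro-$p$ quotient of $H$, and let $V_H=X_H\otimes_{\ZZ_p}\QQ_p$. Suppose that $H$ is normal. Then $V_H=W_H\oplus V_H^G$, where $W_H=IV_H$. By (A4), the finite group $G/H$ acts faithfully on $W_H$. Set
$$E_H=\End_G(W_H).$$
We extend the elements of $E_H$ to $V_H$ by zero on $V_H^G$.

From now on, a \emph{character} means the character of a representation with finite image over $\overline{\QQ}_p$. By (A4),
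\begin{equation}\label{factors}
E_H\otimes\overline{\QQ}_p=\prod_{\psi}E_\psi,
\end{equation}
where $\psi$ runs over the non-trivial irreducible characters of $G/H$ and $E_\psi$ is a matrix algebra of size $d\,\psi(1)$. The unit of $E_\psi$ is the projection $e_\psi$ onto the $\psi$-isotypic component.

If $H$ is characteristic, then $\Aut(G)$ acts on $V_H$ preserving $W_H$, and the inner automorphisms act through $G/H$. Conjugation by $\beta\in\Aut(G)$ defines an algebra automorphism $\beta_*$ of $E_H$, which carries $E_\psi$ onto $E_{\psi\circ\beta^{-1}}$.

\begin{lemma}\label{open}
Let $H$ be an open normal subgroup of $G$. For every $a\in E_H$ sufficiently close to $0$, some element of $\Aut(G;H)$ acts on $V_H$ as $1+a$.
\end{lemma}

\begin{proof}
The $G$-homomorphisms $b:X_H\to IX_H$ form a lattice in $E_H$. View such a $b$ as a $G$-invariant element of $H^1(H,IX_H)=\Hom(H,IX_H)$. Its corestriction is represented by a cocycle $c:G\to IX_H$ with $c|_H=[G:H]\,b$. By (A2), we can choose $h\in H\cap P$ with $t=1-\chi(h)\neq0$. Theorem~\ref{integrate} gives an element of $\Aut(G;H)$ acting on $X_H$ as $1+p^2t^2[G:H]\,b$.
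\end{proof}

\subsection{Detecting inner automorphisms}
The first lemma below is well known. The second one is a variant of the theorem of M.~Jarden and J.~Ritter \cite{JR} that normal automorphisms of $G$ are inner.

\begin{lemma}\label{slim}
Every open subgroup of $G$ has trivial centralizer. An endomorphism of $G$ which is the identity on an open subgroup is the identity.
\end{lemma}

\begin{proof}
An element centralizing an open subgroup acts trivially on $W_H$ for all small open normal $H$. So it lies in all these $H$. If an endomorphism $\varphi$ is the identity on an open normal subgroup, then $\varphi(g)^{-1}g$ centralizes that subgroup for every $g\in G$.
\end{proof}

\begin{lemma}\label{inner}
Let $J$ be an open normal subgroup of $G$ and let $\alpha_1,\dots,\alpha_r\in\Aut(J)$. Suppose that each $x\in J\cap[G,G]$ is conjugate in $G$ to at least one of $\alpha_1(x),\dots,\alpha_r(x)$. Then some $\alpha_i$ is the conjugation by an element of $G$.
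\end{lemma}

\begin{proof}
Let $H$ be a characteristic open subgroup of $J$. It is normal in $G$. Every vector of the lattice $IX_H\subset W_H$ is the image of an element of $[G,H]\subset H\cap[G,G]$. By assumption, this lattice, and hence $W_H$, is covered by the subspaces
$$\{v\in W_H:\alpha_i(v)=gv\},\qquad 1\le i\le r,\quad g\in G/H.$$
A vector space over $\QQ_p$ is not a finite union of proper subspaces. So there are $i$ and $g\in G$ such that $\alpha_i=g$ on $W_H$. For $x\in J$ and $v\in W_H$ we obtain
$$gxv=\alpha_i(xv)=\alpha_i(x)\,gv.$$
Since $G/H$ acts faithfully on $W_H$,
\begin{equation}\label{modH}
\alpha_i(x)\equiv gxg^{-1}\pmod H\quad\text{for all }x\in J.
\end{equation}
Let $H$ run through a decreasing sequence forming a basis of neighborhoods of $1$. Some index $i$ occurs infinitely often. For this $i$, the sets of $g\in G$ satisfying \eqref{modH} are non-empty, closed, and nested. They have a common element.
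\end{proof}

\begin{lemma}\label{character}
Let $\beta,\gamma$ be non-inner automorphisms of $G$ whose classes in $\Out(G)$ commute. Then $G$ has an irreducible character $\psi$ with $\psi(1)\ge2$ such that $\psi\circ\beta\neq\psi$ and $\psi\circ\gamma\neq\psi$.
\end{lemma}

\begin{proof}
Suppose that there is no such character, and pick $x\in[G,G]$. We claim that
\begin{equation}\label{four}
\psi(\beta\gamma(x))+\psi(x)=\psi(\beta(x))+\psi(\gamma(x))
\end{equation}
for every irreducible character $\psi$. This is clear if $\psi\circ\beta=\psi$. It also holds if $\psi\circ\gamma=\psi$, because $\beta\gamma(x)$ is conjugate to $\gamma\beta(x)$. If $\psi(1)=1$, then all four terms are equal to $1$.

By linearity, \eqref{four} holds for all class functions on a finite quotient of $G$. Apply it to the indicator function of the conjugacy class of $x$. The left-hand side is non-zero, so $x$ is conjugate in that quotient to $\beta(x)$ or to $\gamma(x)$. One of these alternatives holds in a cofinal family of finite quotients and hence, by compactness, in $G$. Lemma~\ref{inner} with $J=G$ now shows that $\beta$ or $\gamma$ is inner, a contradiction.
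\end{proof}

\subsection{Example}
Let $K=\QQ_p$ and let $H=G_L$ for a quadratic extension $L$ of $\QQ_p$. Class field theory and the logarithm identify $W_H$ with the line of elements of trace zero in $L$. By Lemma~\ref{open}, multiplication of this line by any unit close to $1$ is induced by an automorphism of $G_{\QQ_p}$. The inner automorphisms act on it by $\pm1$. We thus obtain elements of infinite order in $\Out(G_{\QQ_p})$ for every $p$, including $p=2$.

\section{The outer automorphism group}\label{outer}

In this section we apply Lemmas~\ref{open} and~\ref{character} to $\Out(G)$.

\subsection{Abelian quotients}
Determinants of the representations $W_H$ give many homomorphisms from $\Out(G)$ to $\ZZ_p$.

\begin{theor}\label{abelian}
For every $n\ge1$ there is an epimorphism $\Out(G)\to\ZZ_p^n$. In particular, $\Out(G)$ is not topologically finitely generated.
\end{theor}

\begin{proof}
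Choose characteristic open subgroups $G=H_0\supsetneq H_1\supsetneq\dots\supsetneq H_n=H$. For $1\le i\le n$, let $W_i$ be the sum of the irreducible submodules of $V_H$ on which $H_i$ acts trivially and $H_{i-1}$ does not. Then $W_H=W_1\oplus\dots\oplus W_n$. Each $W_i$ is stable under $\Aut(G)$, and it is non-zero by (A4). The determinant of $\varphi\in\Aut(G)$ on $W_i$ is a unit, since $\Aut(G)$ is compact, and it is a root of unity if $\varphi$ is inner. Therefore
$$\varphi\longmapsto\big(\log\det(\varphi|_{W_i})\big)_{1\le i\le n}$$
defines a homomorphism $\Out(G)\to\QQ_p^n$ with compact image. Applying Lemma~\ref{open} to the endomorphisms which are scalar on each $W_i$, we see that the image is open. Hence it is isomorphic to $\ZZ_p^n$.
\end{proof}

\subsection{Centralizers}
We come to our main result.

\begin{theor}\label{main}
Let $N$ be a non-trivial subgroup of $\Out(G)$ whose normalizer is open. Then the centralizer of $N$ in $\Out(G)$ is trivial.
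\end{theor}

We record some consequences before giving the proof. Note that $\Aut(K/\QQ_p)$ embeds in $\Out(G)$, by Lemma~\ref{slim} applied to $G_{\QQ_p}$.

\begin{corol}\label{consequences}
The group $\Out(G)$ has the following properties.
\begin{itemize}
\item[(i)] Every open subgroup has trivial centralizer. In particular, the center of $\Out(G)$ is trivial.
\item[(ii)] An open subgroup is not a direct product of two non-trivial groups, and it has no non-trivial solvable normal subgroup.
\item[(iii)] Every non-trivial finite subgroup has infinitely many conjugates. This applies to $\Aut(K/\QQ_p)$ whenever that group is non-trivial.
\end{itemize}
\end{corol}

\begin{proof}
The open subgroups are non-trivial by Theorem~\ref{abelian}, and (i) follows from Theorem~\ref{main}. For (ii), apply Theorem~\ref{main} to a direct factor, or to the last non-trivial term of the derived series. A finite subgroup with finitely many conjugates has open normalizer, hence open centralizer, and so it is trivial by (i).
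\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $U$ be the normalizer of $N$ and let $C$ be its centralizer. Then $U$ normalizes $C$ as well. Suppose that $C\neq1$, and let $\beta,\gamma\in\Aut(G)$ represent non-trivial elements of $N$ and $C$, respectively. Take $\psi$ as in Lemma~\ref{character}. Choose a characteristic open subgroup $H$ so small that $\psi$ factors through $G/H$ and that $\Aut(G;H)$ maps into $U$.

Let $a,b\in E_H$. By Lemma~\ref{open}, for every small $s\in\QQ_p$ there are $u,v\in\Aut(G;H)$ acting on $W_H$ as $1+sa$ and $1+sb$. The automorphisms $\beta u\beta^{-1}u^{-1}$ and $\gamma v\gamma^{-1}v^{-1}$ represent elements of $N$ and $C$, so their commutator is inner. They act on $W_H$ as
\begin{align*}
(1+s\beta_*a)(1+sa)^{-1}&=1+s(\beta_*a-a)+O(s^2),\\
(1+s\gamma_*b)(1+sb)^{-1}&=1+s(\gamma_*b-b)+O(s^2).
\end{align*}
The group commutator of these two operators lies in the finite group $G/H$ and tends to $1$ as $s\to0$. Hence it equals $1$ for all small $s$. Its coefficient of $s^2$ gives
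\begin{equation}\label{commute}
(\beta_*a-a)(\gamma_*b-b)=(\gamma_*b-b)(\beta_*a-a).
\end{equation}

This identity is bilinear, so it holds for all $a,b\in E_H\otimes\overline{\QQ}_p$. Take $a,b\in E_\psi$. By the choice of $\psi$, both $\beta_*a$ and $\gamma_*b$ lie in factors of \eqref{factors} other than $E_\psi$. The $E_\psi$-component of \eqref{commute} therefore reads $ab=ba$. But $E_\psi$ is a matrix algebra of size $d\,\psi(1)\ge2$. This contradiction shows that $C=1$. \qed

\section{Rigidity of the automorphism group}\label{rigidity}

By Lemma~\ref{slim}, we may identify $G$ with the subgroup of inner automorphisms in $\Aut(G)$. Then $\varphi x\varphi^{-1}=\varphi(x)$ for $\varphi\in\Aut(G)$ and $x\in G$. We show in this section that $G$ can be recovered from any open subgroup of $\Aut(G)$.

\subsection{Isomorphisms of open subgroups}
Let $p'$ be a prime, possibly different from $p$. Let $K'$ be a finite extension of $\QQ_{p'}$ and set $G'=G_{K'}$.

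\begin{theor}\label{rigid}
Let $A\subset\Aut(G)$ and $A'\subset\Aut(G')$ be open subgroups. For every isomorphism $\Theta:A\to A'$ there is a unique isomorphism $\xi:G\to G'$ such that $\Theta(\varphi)=\xi\varphi\xi^{-1}$ for all $\varphi\in A$.
\end{theor}

In particular, $\Aut(G)$ has trivial center and all its automorphisms are inner. Also, $\Aut(G)$ and $\Aut(G')$ have isomorphic open subgroups if and only if $G\simeq G'$. We prove the theorem in Section~\ref{proofrigid} after some preparations.

\subsection{Linear representations}
The inner automorphisms will be recognized by their images under $\ell$-adic representations. Lemma~\ref{solvable} below is an analogue of the non-linearity theorem of Formanek and C.~Procesi \cite{FP} for automorphism groups of free groups, with a different proof.

\begin{lemma}\label{moved}
Let $D$ be a normal subgroup of $G$ such that $G/D$ is a $p$-adic Lie group with non-zero semisimple Lie algebra. Then no open subgroup of $\Aut(G)$ preserves $D$.
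\end{lemma}

\begin{proof}
Suppose that $\Aut(G;H_0)$ preserves $D$, where $H_0$ is an open normal subgroup. Let $\pi:G\to G/D$ be the projection, and let $\mathfrak l$ be the Lie algebra of $G/D$ with the adjoint action of $G$. We use the notation $\Lambda$, $\Gamma_n$ of (A5) for the group $G/D$.

The quotient of $G/D$ by $\pi(P)$ is solvable by (A2) and has a semisimple Lie algebra, so it is finite. Thus $\pi(P\cap H_0)$ is open and has finite abelianization. Since $\chi(P\cap H_0)$ is infinite, there is $h\in P\cap H_0\cap D$ with $t=1-\chi(h)\neq0$.

We have $H^1(G,\mathfrak l)\neq0$ by (A3) and $H^1(G/D,\mathfrak l)=0$ by (A5). Hence there are a cocycle $c:G\to\mathfrak l$ and an element $x\in D$ with $c(x)\neq0$. The equality $[\mathfrak l,\mathfrak l]=\mathfrak l$ implies that $I\Lambda$ is open in $\mathfrak l$. Multiplying $c$ by a power of $p$, we may assume that $c(G)\subset I\Lambda$.

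For large $n$, the open normal subgroup $H_n=H_0\cap\pi^{-1}(\Gamma_n)$ maps onto $\Gamma_n$. So $\pi$ induces an equivariant epimorphism
$$q_n:H_n\longrightarrow\Gamma_n/\Gamma_{2n}\simeq\Lambda/p^n\Lambda .$$
We have $h\in H_n$. Theorem~\ref{integrate}, applied to the reduction of $c$, gives $\varphi_n\in\Aut(G;H_n)$ such that $q_n(\varphi_n(x)x^{-1})$ is the class of $p^2t^2c(x)$. Now $\varphi_n\in\Aut(G;H_0)$ preserves $D$, and $q_n$ vanishes on $D\cap H_n$. Therefore $p^2t^2c(x)\in p^n\Lambda$ for all large $n$. This is impossible because $t\neq 0$ and $c(x)\neq0$.
\end{proof}

\begin{lemma}\label{solvable}
Let $A$ be an open subgroup of $\Aut(G)$, let $\ell$ be a prime, and let $\rho:A\to\GL_n(\QQ_\ell)$ be a representation. Then the Lie algebra of $\rho(A\cap G)$ is solvable.
\end{lemma}

\begin{proof}
We may shrink $A$ and assume that it is normal in $\Aut(G)$. Set $J=A\cap G$. If $\ell\neq p$, then $\rho(J\cap P)$ is finite by (A5), and the claim follows from (A2).

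Let $\ell=p$, and suppose that the quotient $\mathfrak s$ of the Lie algebra of $\rho(J)$ by its radical is non-zero. The group $A$ acts on $\mathfrak s$ by conjugation. Let $D_0$ be the intersection of $J$ with the kernel of this action. Then $D_0$ is normal in $A$, and $J/D_0$ is a Lie group with Lie algebra $\mathfrak s$. The $G$-conjugates of $D_0$ are finite in number and are all normal in $A$. Let $D$ be their intersection. The Lie algebra of $J/D$ embeds in a finite product of copies of $\mathfrak s$ and maps onto each factor. So it is non-zero and semisimple. Since $D$ is normal in $G$ and preserved by $A$, this contradicts Lemma~\ref{moved}.
\end{proof}

\begin{lemma}\label{nonsolvable}
Let $A$ be an open subgroup of $\Aut(G)$, and let $N$ be a normal subgroup of $A$ not contained in $G$. Then there is a characteristic open subgroup $H$ of $G$ such that the image of $N$ in $\GL(W_H)$ has a non-solvable Lie algebra.
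\end{lemma}

\begin{proof}
Pick $\beta\in N\setminus G$. Lemma~\ref{character} with $\gamma=\beta$ gives an irreducible character $\psi$ with $\psi(1)\ge2$ and $\psi\circ\beta\neq\psi$. Choose $H$ such that $\psi$ factors through $G/H$ and $\Aut(G;H)\subset A$. Let $\mathfrak n$ be the Lie algebra of the image of $N$ in $\GL(W_H)$.

Let $a,b\in E_H$. By Lemma~\ref{open}, for small $s$ the image of $N$ contains the operator $(1+s\beta_*a)(1+sa)^{-1}$ and is normalized by $1+sb$. Differentiating, we find that $\mathfrak n$ contains $\beta_*a-a$ and the Lie bracket $[\beta_*a-a,b]$. The same holds after extending scalars to $\overline{\QQ}_p$. For $a,b\in E_\psi$ this bracket equals $[b,a]$. Hence $\mathfrak n\otimes\overline{\QQ}_p$ contains $\mathfrak{sl}_m$ with $m=d\,\psi(1)\ge2$.
\end{proof}

\subsection{Automorphisms commuting with an open subgroup}
The next lemma will allow us to pass from $A\cap G$ to the whole of $G$.

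\begin{lemma}\label{relative}
Let $A$ be an open subgroup of $\Aut(G)$ and let $J=A\cap G$. Suppose that the class of $\alpha\in\Aut(J)$ in $\Out(J)$ commutes with the image of $A$. Then $\alpha$ is the conjugation by a unique element of $G$.
\end{lemma}

\begin{proof}
Let $H\subset J$ be a characteristic open subgroup of $G$ and set $F=\alpha(H)$. The subgroup $F$ is normal in $J$. It is preserved by $A$, by the assumption on $\alpha$. Choose a characteristic open subgroup $H_1$ of $G$ such that $H_1\subset H\cap F$ and $\Aut(G;H_1)\subset A$, and set $V=V_{H_1}$. By (A4), we have $A$-equivariant isomorphisms $V^H\simeq V_H$ and $V^F\simeq V_F$. So $\alpha$ induces a linear isomorphism $\bar\alpha:V^H\to V^F$, and
\begin{equation}\label{semilinear}
\bar\alpha(xv)=\alpha(x)\bar\alpha(v)\quad\text{for all }x\in J,\ v\in V^H.
\end{equation}

For $\varphi\in A$, the operator $\varphi\bar\alpha\varphi^{-1}\bar\alpha^{-1}$ lies in the image of $J$ in $\GL(V^F)$, which is finite. By Lemma~\ref{open}, we can let $\varphi$ act on $V$ as $1+a$ for any small $a\in E_{H_1}$. The operator then tends to $1$ as $a\to0$, and so it equals $1$ for small $a$. Hence $\bar\alpha$ commutes with $E_{H_1}$.

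Extend scalars to $\overline{\QQ}_p$ and let $\psi$ be a non-trivial irreducible character of $G/H$. Then $e_\psi V\subset V^H$. Since $\bar\alpha$ is injective and commutes with $e_\psi$, it restricts to an automorphism of $e_\psi V$. Taking traces on this space in \eqref{semilinear}, we obtain $\psi(\alpha(x))=\psi(x)$ for all $x\in J$. Thus $\alpha(x)$ is conjugate to $x$ in $G/H$. As $H$ can be arbitrarily small, $\alpha(x)$ is conjugate to $x$ in $G$.

In particular, $\alpha$ preserves any open normal subgroup $J_0$ of $G$ contained in $J$. By Lemma~\ref{inner}, it agrees on $J_0$ with the conjugation by some $g\in G$. For $x\in J$, the elements $\alpha(x)$ and $gxg^{-1}$ then induce the same automorphism of $J_0$. By Lemma~\ref{slim}, they are equal and $g$ is unique.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}\label{proofrigid}
Set $J=A\cap G$ and $J'=A'\cap G'$. The group $\Theta(J)$ is normal in $A'$. Suppose that it is not contained in $G'$. Then Lemma~\ref{nonsolvable} gives a representation $\rho'$ of $A'$ over $\QQ_{p'}$ such that $\rho'\Theta(J)$ has a non-solvable Lie algebra. This contradicts Lemma~\ref{solvable} for $\rho=\rho'\Theta$. Hence $\Theta(J)\subset J'$. By symmetry, $\Theta$ restricts to an isomorphism $\theta:J\to J'$. Applying $\Theta$ to the equality $\varphi x\varphi^{-1}=\varphi(x)$, we get
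\begin{equation}\label{intertwine}
\Theta(\varphi)\big(\theta(x)\big)=\theta\big(\varphi(x)\big)\quad\text{for all }\varphi\in A,\ x\in J.
\end{equation}

We claim that some homomorphism $\eta:G'\to G$ agrees with $\theta^{-1}$ on an open subgroup. To prove this, we may shrink $A$ and $A'$ and assume that $A'$ is normal in $\Aut(G')$. Then $G'$ normalizes $J'$ and $[G',A']\subset J'$. So for $g'\in G'$ the automorphism
$$x\longmapsto\theta^{-1}\big(g'\,\theta(x)\,g'^{-1}\big)$$
of $J$ satisfies the assumption of Lemma~\ref{relative}, by \eqref{intertwine}. It is the conjugation by a unique element $\eta(g')\in G$. The uniqueness implies that $\eta$ is a homomorphism equal to $\theta^{-1}$ on $J'$. In particular $\eta$ is continuous, and the claim follows.

Symmetrically, some homomorphism $\xi:G\to G'$ agrees with $\theta$ on an open subgroup. Both $\eta\xi$ and $\xi\eta$ are the identity on open subgroups. By Lemma~\ref{slim}, $\xi$ and $\eta$ are mutually inverse isomorphisms. For $\varphi$ in the original group $A$, formula \eqref{intertwine} shows that $\Theta(\varphi)$ and $\xi\varphi\xi^{-1}$ agree on an open subgroup of $G'$. They are equal by Lemma~\ref{slim}. Finally, any isomorphism $G\to G'$ inducing $\Theta$ restricts to $\theta$ on $J$, and so it coincides with $\xi$ by the same lemma. \qed

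\subsection{Remarks}
1. The proofs of Theorems~\ref{abelian}, \ref{main} and~\ref{rigid} use no properties of $G$ other than (A1)--(A4). If $K$ contains a primitive $p$-th root of unity, then the maximal pro-$p$ quotient of $G$ has these properties, with $P$ replaced by its image; see \cite[Chapter VII, \S 5]{NSW}. The three theorems therefore hold for these Demushkin groups too.

2. We do not know whether Theorem~\ref{rigid} has an analogue for open subgroups of $\Out(G)$. Nor do we know whether $\Out(G)$ can have a non-trivial finitely generated normal subgroup.

\appendix

\section{Classical facts}

We list the standard results used above, in the notation of Sections~\ref{notation} and~\ref{algebra}. A reference for the arithmetic statements is \cite[Chapter VII]{NSW}.

\smallskip\noindent(A1) The group $G$ is finitely generated, and so are its open subgroups. In a finitely generated profinite group, every surjective endomorphism is bijective, and some decreasing sequence of characteristic open subgroups is a basis of neighborhoods of $1$. The group $\Aut(G)$ is profinite, and the $\Aut(G;H)$ form a basis of open neighborhoods of $1$. See \cite[Sections 2.5 and 4.4]{RZ}.

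\smallskip\noindent(A2) The subgroup $P$ is a normal pro-$p$ subgroup of $G$, and $\chi(P)$ is infinite. The commutator subgroup of $G/P$ lies in the tame inertia group, so it is abelian of order prime to $p$.

\smallskip\noindent(A3) (Tate.) For a finite $G$-module $M$ of $p$-power order, the groups $H^i(G,M)$ are finite, and $H^2(G,M)$ is naturally dual to $\Hom_G(M,\mu)$. By the finiteness, continuous cohomology commutes with countable inverse limits of such modules. The duality therefore holds for these limits, which include all the compact modules in this paper. For a finite-dimensional representation $V$ of $G$ over $\QQ_p$, the Euler characteristic formula gives $\dim H^1(G,V)\ge d\dim V$.

\smallskip\noindent(A4) For an open normal subgroup $H$ of $G$, there is an isomorphism of $G$-modules
$$V_H\simeq\QQ_p[G/H]^{d}\oplus\QQ_p .$$
It follows from local class field theory, the logarithm, and the normal basis theorem. For any open subgroup $F\supset H$, the transfer shows that the inclusion $H\subset F$ induces an isomorphism $(V_H)^F\to V_F$.

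\smallskip\noindent(A5) A compact subgroup of $\GL_n(\QQ_\ell)$ is an $\ell$-adic Lie subgroup and has an open pro-$\ell$ subgroup. A compact $p$-adic Lie group $S$ with Lie algebra $\mathfrak l$ has a uniform open normal subgroup $\Gamma$. Then $\Lambda=\log\Gamma$ is an $S$-stable lattice in $\mathfrak l$, and the normal subgroups $\Gamma_n=\Gamma^{p^n}$ form a basis of neighborhoods of $1$. The map $x\mapsto p^{-n}\log x$ induces an isomorphism of $S$-modules $\Gamma_n/\Gamma_{2n}\simeq\Lambda/p^n\Lambda$. See \cite[Chapters 4, 8 and 9]{DDMS}. By Lazard's comparison theorem \cite[V.2.4.10]{Laz}, $H^1(S,\mathfrak l)$ embeds in $H^1(\mathfrak l,\mathfrak l)$, and the latter space is zero if $\mathfrak l$ is semisimple.

\begin{thebibliography}{DDMS}

\bibitem[Di]{Di} V. Diekert, \emph{\"Uber die absolute Galoisgruppe dyadischer Zahlk\"orper}, J. Reine Angew. Math. 350 (1984).

\bibitem[DDMS]{DDMS} J. Dixon, M. du Sautoy, A. Mann, D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

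\bibitem[DF]{DF} J. Dyer, E. Formanek, \emph{The automorphism group of a free group is complete}, J. London Math. Soc. 11 (1975).

\bibitem[FP]{FP} E. Formanek, C. Procesi, \emph{The automorphism group of a free group is not linear}, J. Algebra 149 (1992).

\bibitem[Gr]{Gr} N. Gropper, \emph{Surfaces and $p$-adic fields I: Dehn twists}, arXiv:2303.04309.

\bibitem[GL]{GL} F. Grunewald, A. Lubotzky, \emph{Linear representations of the automorphism group of a free group}, Geom. Funct. Anal. 18 (2009).

\bibitem[HN]{HN} Y. Hoshi, Y. Nishio, \emph{On the outer automorphism groups of the absolute Galois groups of mixed-characteristic local fields}, Res. Number Theory 8 (2022).

\bibitem[JW]{JW} U. Jannsen, K. Wingberg, \emph{Die Struktur der absoluten Galoisgruppe $\mathfrak p$-adischer Zahlk\"orper}, Invent. Math. 70 (1982).

\bibitem[JR]{JR} M. Jarden, J. Ritter, \emph{Normal automorphisms of absolute Galois groups of $\mathfrak p$-adic fields}, Duke Math. J. 47 (1980).

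\bibitem[Ko]{Ko} K. Kondo, \emph{Anabelian aspects of the outer automorphism groups of the absolute Galois groups of mixed-characteristic local fields}, arXiv:2512.09231.

\bibitem[Lab]{Lab} J. Labute, \emph{Classification of Demushkin groups}, Canad. J. Math. 19 (1967).

\bibitem[Laz]{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).

\bibitem[Lo]{Lo} E. Looijenga, \emph{Prym representations of mapping class groups}, Geom. Dedicata 64 (1997).

\bibitem[MT1]{MT1} A. Minamide, S. Tsujimura, \emph{Internal indecomposability of profinite groups}, Adv. Math. 409 (2022).

\bibitem[MT2]{MT2} A. Minamide, S. Tsujimura, \emph{Strong indecomposability of the outer automorphism groups of nonabelian free profinite groups}, J. Group Theory (2025), doi:10.1515/jgth-2024-0153.

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

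\bibitem[Ni]{Ni} Y. Nishio, \emph{On the outer automorphism groups of the absolute Galois groups of $2$-adic local fields}, arXiv:2512.05095.

\bibitem[RZ]{RZ} L. Ribes, P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem[Wi]{Wi} K. Wingberg, \emph{Der Eindeutigkeitssatz f\"ur Demu\v{s}kinformationen}, Invent. Math. 70 (1982).

\end{thebibliography}

\end{document}
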